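\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cr}{\operatorname{Cr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\begin{document}

\title{Finite subgroups of Cremona groups and Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

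\subjclass[2020]{Primary 14E07, 14J45; Secondary 14E30, 14J50.}

\begin{abstract}
For every $n\geq 2$, we exhibit finite subgroups of the Cremona group of rank $n$ that act faithfully on no Fano type variety of dimension $n$. This answers, in every dimension, a question of Loginov on finite groups that act on Mori fiber spaces but not on terminal Fano varieties. The obstruction is a splitting theorem for central involutions of finite groups with a large abelian subgroup acting on Fano type varieties. As a further application of the method, we determine, up to finitely many groups, the finite abelian groups that act on rationally connected fourfolds.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a finite subgroup of the Cremona group $\Cr_n(\cc)$. By the equivariant minimal model program, $G$ acts faithfully either on a terminal Fano $n$-fold or on a Mori fiber space over a base of positive dimension. This dichotomy underlies the classification of the finite subgroups of $\Cr_2(\cc)$ by Dolgachev and Iskovskikh~\cite{DI09}, and the proof of the Jordan property by Prokhorov and Shramov~\cite{PS16}. Both cases are needed to classify actions. It is less clear whether both are needed to classify the groups up to isomorphism. For instance, Loginov proved that every finite abelian group acting faithfully on a rationally connected variety of dimension $n\leq 3$ also acts faithfully on a klt Fano $n$-fold~\cite{Log26b}. In this article, we show that Fano varieties miss some groups in every dimension $n\geq 2$, even when arbitrary klt singularities are allowed.

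\subsection{Finite groups that act on no Fano variety}
The following question is~\cite[Question 1.12]{Log26a}, where it is noted that the answer is unknown even for surfaces.

\begin{question}[Loginov]\label{quest:loginov}
Does there exist a finite group that acts faithfully on a rationally connected $n$-dimensional Mori fiber space with base of positive dimension, but on no terminal Fano variety of dimension $n$?
\end{question}

For a positive integer $m$ divisible by $4$, consider the group of order $8m$
\[
\Gamma_m:=\langle\, g,h \mid g^4=h^4=(gh)^m=1,\ g^2 \text{ and } h^2 \text{ are central}\,\rangle .
\]
It is a central extension of the dihedral group of order $2m$ by $(\zz/2)^2$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\geq 2$, let $m$ be divisible by $4$, and set $G_{n,m}:=\Gamma_m\times(\zz/m)^{n-2}$.
\begin{enumerate}
\item The group $G_{n,m}$ acts faithfully on a rational terminal $n$-dimensional $G_{n,m}$-Mori fiber space with base of dimension $n-1$. In particular, it embeds into $\Cr_n(\cc)$.
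\item There is a constant $m(n)$ such that, for $m\geq m(n)$, the group $G_{n,m}$ acts faithfully on no Fano type variety of dimension at most $n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:loginov}
The answer to Question~\ref{quest:loginov} is yes for every $n\geq 2$. The group can be chosen to be a $2$-subgroup of $\Cr_n(\cc)$, and ``terminal'' can be replaced by ``klt''.
\end{corollary}

Terminal Fano $n$-folds form a bounded family~\cite{Bir21}, whereas Fano type $n$-folds do not. Thus, Theorem~\ref{thm:main} excludes many more varieties than Question~\ref{quest:loginov} asks for, and this difference is visible on groups (see Example~\ref{ex:small}). The groups $G_{n,m}$ are close to the borderline. Each of them acts faithfully on $(\pp^1)^{n+1}$, and has an abelian subgroup of index two that acts faithfully on $(\pp^1)^n$.

Krylov~\cite{Kry18} and Koll\'ar~\cite{Kol17} constructed rationally connected varieties that are not birational to Fano type varieties. Those results concern one birational class at a time. In Theorem~\ref{thm:main}, the obstruction depends only on the abstract group, so it applies to all birational classes and all actions at once.

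\subsection{Central involutions on Fano type varieties}
For an abelian group $E$, we write $E[2]$ for its $2$-torsion subgroup. Theorem~\ref{thm:main} is deduced from the following constraint on the symmetries of Fano type varieties.

\begin{theorem}[cf. Theorem~\ref{thm:splitting}]\label{thm:intro-splitting}
For every positive integer $n$, there is a constant $m(n)$ with the following property. Let $G$ be a finite group acting faithfully on a Fano type variety of dimension $n$. Let
\[
E\simeq(\zz/m)^{n-1}\times(\zz/2)^2
\]
be a normal subgroup of $G$, where $m\geq m(n)$ is even. Assume that $E[2]$ is central in $G$. Then some involution of $E$ generates a direct factor of $G$.
\end{theorem}

In $G_{n,m}$ the subgroup $E[2]$ is generated by squares, so no such involution exists.

We outline the proof. The large part of $E$ lies in tori acting on the fibers of a tower of Mori fiber spaces. After dividing by these tori, we reach a Fano type conic fibration $X\to Z$ with a central Klein four-group acting on the fibers. The three involutions of this group define three double covers of $Z$. On an arbitrary conic fibration, all three may be of general type. We show that the Fano type condition forces one of them to be split or rationally connected (see Proposition~\ref{prop:klein}). The second case is excluded by counting involutions, and the first case gives the direct factor.

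The induction on equivariant Mori fiber spaces follows Prokhorov and Shramov~\cite{PS16}. We also use two techniques of Moraga~\cite[Theorems 3.3 and 4.1]{Mor24}: a large abelian group acting on the fibers of a bounded Fano fibration is placed in a torus that preserves a bounded complement, and the divisors at infinity of this torus are log canonical places. The new ingredients are the results on double covers in Section~\ref{sec:covers}.

\subsection{Complexity of finite abelian groups}
Let $E$ be a finite abelian group with invariant factors $d_1\mid\dots\mid d_s$. Its \emph{complexity} is $c(E):=\sum_i(1-1/d_i)$. Loginov proved that $E$ acts faithfully on a rationally connected $n$-fold if $c(E)\leq n$, and that the converse holds for $n\leq 3$~\cite[Proposition 1.7 and Theorem 1.2]{Log26b}. He asked whether the converse always holds~\cite[Question 1.8]{Log26b}. For elementary abelian groups, it follows from work of Koll\'ar and Zhuang~\cite{KZ24}. Combining our tools with Loginov's theorem, we obtain a partial answer.

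\begin{theorem}\label{thm:abelian}
For every positive integer $n$, there is a positive integer $Q(n)$ with the following property. Let $E$ be a finite abelian group such that at least $n-3$ of its invariant factors do not divide $Q(n)$. Then $E$ acts faithfully on a rationally connected $n$-fold if and only if $c(E)\leq n$.

In particular, with at most finitely many exceptions, a finite abelian group $E$ acts faithfully on a rationally connected fourfold if and only if $c(E)\leq 4$.
\end{theorem}

The constants $m(n)$ and $Q(n)$ come from Birkar's boundedness theorems, and we do not make them explicit.

\section{Preliminaries}

Varieties are complex, normal, and projective unless stated otherwise. Throughout, $G$ is a finite group. A \emph{contraction} is a morphism $f\colon X\to Z$ with $f_*\mathcal O_X=\mathcal O_Z$. We write $a_F(X,B)$ for the log discrepancy of a prime divisor $F$ over $X$, and we follow~\cite{KM98} for singularities of pairs. We use the prefix \emph{sub} when $B$ may have negative coefficients. The reduced sum of the components of $B$ with coefficient at least $\gamma$ is denoted by $B^{\geq\gamma}$.

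\subsection{Finite abelian groups}
The \emph{rank} of a finite abelian group $E$ is its minimal number of generators. We set $r_2(E):=\dim_{\mathbb F_2}E[2]$. Both invariants are subadditive in extensions, and neither increases when passing to a subgroup or a quotient.

\begin{lemma}\label{lem:rank}
Let $0\to E'\to E\to E''\to 0$ be an exact sequence of finite abelian groups, and let $a,b$ be positive integers. Then
$\rank(abE)\leq\rank(aE')+\rank(bE'')$.
\end{lemma}

\begin{proof}
Lift a minimal set of generators of $bE''$ to $E$, and let $H$ be the subgroup generated by the lifts. Then $bE\subseteq H+E'$, so $abE\subseteq H+aE'$.
\end{proof}

The next result is used only for Theorem~\ref{thm:abelian}.

\begin{theorem}[{\cite[Lemma 3.1, Proposition 1.7, and Theorem 1.2]{Log26b}}]\label{thm:loginov}
The complexity is subadditive in extensions of finite abelian groups. If $c(E)\leq n$, then $E$ acts faithfully on a rationally connected $n$-fold. The converse holds for $n\leq 3$.
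\end{theorem}

\subsection{Fano type varieties}
This subsection collects the standard facts about Fano type varieties that we need.

\begin{definition}
A variety $X$ is of \emph{Fano type} if there is a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample. A \emph{Calabi--Yau boundary} on $X$ is an effective $\qq$-divisor $B$ such that $(X,B)$ is lc and $K_X+B\sim_\qq 0$. We call $B$ \emph{klt} if $(X,B)$ is klt.
\end{definition}

\begin{lemma}\label{lem:FT}
Let $X$ be a Fano type variety with an action of $G$.
\begin{enumerate}
\item The variety $X$ is rationally connected and has a $G$-invariant klt Calabi--Yau boundary. The quotient $X/G$ is of Fano type.
\item On a small $\qq$-factorialization of $X$, we can run an MMP for any $\qq$-effective divisor, over any base, ending with a model on which the divisor is relatively semiample.
\item The outcome of an MMP on $X$, and the image of a contraction from $X$, are of Fano type.
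\item Let $B$ be a Calabi--Yau boundary on $X$. If every exceptional divisor $F$ of a birational morphism $X'\to X$ satisfies $a_F(X,B)<1$, then $X'$ is of Fano type.
\end{enumerate}
\end{lemma}

\begin{proof}
Rational connectedness is proved in~\cite{Zha06}. The rest of (1) follows by averaging boundaries over $G$ and applying~\cite[Proposition 5.20]{KM98}. For the other statements, see~\cite[Corollary 1.3.2]{BCHM10}, \cite[Lemma 2.8]{PS09}, and~\cite[Lemma 2.12]{Bir19}.
\end{proof}

\subsection{Equivariant Mori fiber spaces}
We use the equivariant MMP in the following form. Let $(X,B)$ be a klt pair invariant under $G$, and let $\mathcal S$ be a $G$-invariant finite set of exceptional divisors with log discrepancy less than one. Then there is a $G$-equivariant birational morphism $X'\to X$ whose exceptional divisors are exactly the elements of $\mathcal S$, and such that every $G$-invariant Weil divisor on $X'$ is $\qq$-Cartier. If $K_{X'}$ is not pseudo-effective, then a $G$-equivariant $K_{X'}$-MMP ends with a $G$-Mori fiber space. Both statements follow by applying~\cite[Corollaries 1.4.3 and 1.3.3]{BCHM10} to the quotient pairs.

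\begin{lemma}\label{lem:model}
Let $X$ be a positive-dimensional Fano type variety with a faithful action of $G$. There is a $G$-equivariant birational map $X\dashrightarrow X'$ and a $G$-Mori fiber space $X'\to Z$ such that:
\begin{enumerate}
\item the variety $X'$ is $\frac12$-lc, and both $X'$ and $Z$ are of Fano type, and
\item for every $G$-invariant klt Calabi--Yau boundary $B$ on $X$, the crepant transform $B'$ of $B$ is a $G$-invariant klt Calabi--Yau boundary on $X'$, in which every divisor exceptional over $X$ has coefficient at least $\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
After an equivariant small modification, we may assume that $K_X$ is $\qq$-Cartier, so $X$ is klt. There are finitely many divisors $F$ over $X$ with $a_F(X,0)\leq\frac12$ by~\cite[Proposition 2.36]{KM98}. Let $X_1\to X$ extract exactly these divisors equivariantly. Then $X_1$ is $\frac12$-lc. Since $a_F(X,B)\leq a_F(X,0)$, the variety $X_1$ satisfies (2), and it is of Fano type by Lemma~\ref{lem:FT}. In particular, $-K_{X_1}$ is big. These properties persist along a $G$-equivariant $K_{X_1}$-MMP, which ends with the required Mori fiber space.
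\end{proof}

\subsection{Complements and the canonical bundle formula}
The following equivariant form of the boundedness of complements is well known.

\begin{lemma}\label{lem:complement}
For every $n$, there is a positive integer $I$ with the following property. Every Fano type variety $X$ of dimension at most $n$ with a faithful action of $G$ has a $G$-invariant Calabi--Yau boundary $B$ such that $IB$ is integral and $I(K_X+B)\sim 0$.
\end{lemma}

\begin{proof}
Let $\pi\colon X\to Y:=X/G$ be the quotient. Write $K_X=\pi^*(K_Y+\Delta)$, where $\Delta$ has standard coefficients. By Lemma~\ref{lem:FT}, the variety $Y$ is of Fano type, and $\Delta$ is bounded above by a klt Calabi--Yau boundary. After a small $\qq$-factorialization, a $-(K_Y+\Delta)$-MMP ends with a klt pair $(Y',\Delta')$ such that $Y'$ is of Fano type and $-(K_{Y'}+\Delta')$ is nef. By~\cite[Theorem 1.7]{Bir19}, there is an lc pair $(Y',\Delta'^+)$ with $\Delta'^+\geq\Delta'$ and $I(K_{Y'}+\Delta'^+)\sim 0$, where $I$ depends only on $n$. By the negativity lemma, its crepant transform $\Delta^+$ on $Y$ satisfies $\Delta^+\geq\Delta$. We take $B:=\pi^*(\Delta^+-\Delta)$.
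\end{proof}

\begin{lemma}\label{lem:cbf}
Let $f\colon X\to Z$ be a $G$-equivariant contraction, and let $B$ be a $G$-invariant klt Calabi--Yau boundary on $X$. Then $Z$ has a $G$-invariant klt Calabi--Yau boundary $B_Z$ with the following property. If a prime divisor $F\subset X$ dominates a prime divisor $P\subset Z$, and $\mu$ is the multiplicity of $F$ in $f^*P$ over the generic point of $P$, then
\[
\operatorname{coeff}_P B_Z\geq 1-\frac{1-\operatorname{coeff}_F B}{\mu}.
\]
In particular, $\operatorname{coeff}_P B_Z\geq\operatorname{coeff}_F B$, and $\operatorname{coeff}_P B_Z\geq\frac12$ if $\mu\geq 2$.
\end{lemma}

\begin{proof}
By~\cite[Theorem 0.2]{Amb05} and its proof, $Z$ has a klt Calabi--Yau boundary that is the sum of the discriminant of $(X,B)\to Z$ and an effective divisor. The discriminant is $G$-invariant, and it satisfies the inequality by its definition through log canonical thresholds. It remains to average over $G$.
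\end{proof}

\section{Abelian actions on Mori fiber spaces}\label{sec:tori}

The aim of this section is to attach a torus to an abelian action on a Mori fiber space, and to study the quotient by this torus.

\subsection{A canonical torus}
The next lemma is in the spirit of~\cite[Section 3]{Mor24}. We need the torus to be canonical, so that it is normalized by a non-abelian group. For the boundedness of torsion in anisotropic tori, used at the end of the proof, compare~\cite{BZ17}.

\begin{lemma}\label{lem:torus}
For every $n$ and every rational $\gamma>0$, there is a positive integer $q$ with the following property. Let $K$ be a finitely generated extension of $\cc$. Let $V$ be a $K$-variety that is geometrically a $\frac12$-lc Fano variety of dimension at most $n$. Let $D$ be a reduced divisor such that $-K_V-\gamma D$ is $\qq$-effective, and let $E\leqslant\Aut_K(V,D)$ be a finite abelian group. Then there is a split $K$-torus $T\leqslant\Aut(V,D)$ such that:
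\begin{enumerate}
\item the torus $T$ commutes with $E$, and $qE\leqslant T(K)$,
\item every semilinear automorphism of $V$ that preserves $D$ and normalizes $E$ also normalizes $T$, and
\item the field $L:=K(V)^T$ is algebraically closed in $K(V)$, its transcendence degree over $K$ is $\dim V-\dim T$, and the kernel of the action of $E$ on $L$ is $E\cap T(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, \emph{bounded} means bounded in terms of $n$ and $\gamma$. By~\cite[Theorem 1.1]{Bir21}, a bounded multiple of $-K_V$ embeds $V$ into some $\pp^N$, with $N$ and $\deg V$ bounded. Then $\deg D$ is bounded as well. The algebraic group $\mathbf A:=\Aut(V,D)$ is the stabilizer in $\mathrm{PGL}_{N+1}$ of the Chow points of $V$ and $D$. We embed $\mathbf A$ into a matrix algebra using the adjoint representation. There, it is defined by equations of bounded degree.

Let $\mathbf C$ be the centralizer of $E$ in $\mathbf A$, and let $\mathbf Z$ be the center of $\mathbf C$. Then $E\leqslant\mathbf Z(K)$. Commuting with a set of matrices is a linear condition, so $\mathbf Z$ is the intersection of $\mathbf A$ with a linear subspace. By B\'ezout's theorem, the number of geometric components of $\mathbf Z$ is bounded. The commutative group $\mathbf Z^0$ is the product of a torus $T_1$ and a unipotent group. Hence $q_1E\leqslant T_1(K)$ for some $q_1$ depending only on $n$ and $\gamma$. A faithful torus action is generically free, so $\dim T_1\leq n$.

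Let $T$ be the maximal split subtorus of $T_1$. The construction is canonical, which gives (2). The torus $T_1/T$ is anisotropic. The Galois group of $K$ acts on its character lattice through a finite group $\Pi$. By Minkowski's theorem, $|\Pi|$ divides a number $q_2$ depending only on $n$. Let $x\in(T_1/T)(K)$ be a torsion point and let $\chi$ be a character. Since $\chi(x)$ is a root of unity, it lies in $K$, so $(\sigma\chi)(x)=\chi(x)$ for all $\sigma\in\Pi$. As $\sum_\sigma\sigma\chi=0$, we get $\chi(x)^{|\Pi|}=1$. Thus, (1) holds with $q:=q_1q_2$.

The field $L$ is algebraically closed in $K(V)$ because $T$ is connected. By Rosenlicht's theorem, the generic fiber of the rational quotient of $V$ by $T$ is a $T$-torsor over $L$. This gives the transcendence degree. An element of $E$ acting trivially on $L$ is an automorphism of this torsor, so it is the translation by a torsion point of $T(L)$. Since $T$ is split, all such points lie in $T(K)$.
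\end{proof}

\begin{notation}\label{not:constants}
From now until the end of Section~\ref{sec:proofs}, we fix $n$. We let $I$ be as in Lemma~\ref{lem:complement}, we set $\gamma:=\frac1{8I}$, and we let $q$ be given by Lemma~\ref{lem:torus} for $n$ and $\gamma$.
\end{notation}

\subsection{The defect}
The following invariant compares the dimension of a variety with the number of large cyclic factors of a group acting on it.

\begin{definition}
Let $E$ be a finite abelian group acting faithfully on a rationally connected variety $X$ of dimension $d\leq n$. The \emph{defect} of the action is
\[
\delta(X,E):=d-\rank(q^dE).
\]
\end{definition}

\begin{notation}\label{not:mfs}
In the previous definition, assume that $X$ is $\frac12$-lc and that $f\colon X\to Z$ is a $G$-Mori fiber space, where $E$ is a normal subgroup of $G\leqslant\Aut(X)$. We write
\[
0\to E_f\to E\to E_Z\to 0,
\]
where $E_Z$ is the image of $E$ in $\Aut(Z)$. We let $V$ be the generic fiber of $f$, defined over $K:=\cc(Z)$. Given a $G$-invariant reduced divisor $D$ on $V$ with $-K_V-\gamma D$ $\qq$-effective, we let $T(D)$ be the torus constructed in Lemma~\ref{lem:torus} for $(V,D,E_f)$. We set $e:=\dim V\geq 1$ and $t:=\dim T(D)\leq e$.
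\end{notation}

\begin{lemma}\label{lem:defect}
In Notation~\ref{not:mfs}, we have $\delta(X,E)\geq(e-t)+\delta(Z,E_Z)$.
\end{lemma}

\begin{proof}
The group $qE_f$ lies in a torus of dimension $t$, and $q^{d-1}E_Z\leqslant q^{d-e}E_Z$. By Lemma~\ref{lem:rank}, we get $\rank(q^dE)\leq t+\rank(q^{d-e}E_Z)$.
\end{proof}

\begin{proposition}\label{prop:defect}
Let $E$ be a finite abelian group acting faithfully on a rationally connected variety $X$ of dimension $d\leq n$. Set $\delta:=\delta(X,E)$. Then:
\begin{enumerate}
\item we have $\delta\geq 0$,
\item if $\delta\leq 1$, then $r_2(E)\leq d+\delta$, and
\item if $\delta\leq 3$, then $c(E)\leq d$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. After an equivariant resolution and an equivariant MMP, we are in Notation~\ref{not:mfs} with $G=E$ and $D=0$. The base $Z$ is rationally connected, so (1) follows from Lemma~\ref{lem:defect}. Moreover, both $e-t$ and $\delta(Z,E_Z)$ are at most $\delta$.

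Set $T:=T(0)$. The group $E_f\cap T(K)$ has rank at most $t$. By Lemma~\ref{lem:torus}(3), the quotient $H:=E_f/(E_f\cap T(K))$ acts faithfully on a rationally connected variety of dimension $e-t$ over $\overline K$. Note that $\overline K\simeq\cc$ as abstract fields.

If $\delta\leq 1$, then this variety is a point or $\pp^1$. A finite abelian subgroup of $\mathrm{PGL}_2$ is cyclic or isomorphic to $(\zz/2)^2$, so $r_2(H)\leq 2(e-t)$. Therefore,
\[
r_2(E)\leq t+2(e-t)+(d-e)+\delta(Z,E_Z)\leq d+\delta.
\]
If $\delta\leq 3$, then Theorem~\ref{thm:loginov} gives $c(H)\leq e-t$, and so $c(E)\leq t+(e-t)+(d-e)=d$.
\end{proof}

\subsection{Quotients by fiberwise tori}
The torus $T(D)$ acts only on the generic fiber. We show that, if it preserves a Calabi--Yau boundary and its orbits have codimension one, then the quotient has a global model of Fano type.

\begin{proposition}\label{prop:quotient}
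In Notation~\ref{not:mfs}, assume that $X$ is of Fano type and that $D$ is the support of $B|_V$, where $B$ is a $G$-invariant Calabi--Yau boundary on $X$. Set $T:=T(D)$. If $e-t\leq 1$, then there is a Fano type variety $C$ with an action of $G$ such that $\cc(C)=K(V)^T$ equivariantly.
\end{proposition}

\begin{proof}
If $t=e$, we take $C:=Z$. Assume that $t=e-1$. Let $W$ be the smooth projective $K$-curve with function field $K(V)^T$. Let $\widetilde V$ be the normalization of the graph of $V\dashrightarrow W$, with contraction $\phi\colon\widetilde V\to W$. The torus $T$ acts on $\widetilde V$. By Lemma~\ref{lem:torus}(2), the group $G$ acts semilinearly on $\widetilde V$ and $W$. Let $\mathcal S$ be the set of exceptional divisors of $\widetilde V\to V$. We regard it as a $G$-invariant set of divisors over $X$.

We claim that $a_F(X,B)=0$ for every $F\in\mathcal S$. The fibers of $\phi$ are finite over $V$, so $F$ dominates $W$. Since $T$ is connected, it preserves $F$, and it preserves the crepant pull-back $\widetilde B$ of $B|_V$ to $\widetilde V$. The geometric generic fiber $\Phi$ of $\phi$ is a projective toric variety for $T$. Let $\Sigma$ be its reduced toric boundary. The divisor $\widetilde B|_\Phi$ is supported on $\Sigma$ and has coefficients at most one. Hence $\Sigma-\widetilde B|_\Phi$ is effective. It is also $\qq$-linearly trivial, so it vanishes. As $F|_\Phi\leq\Sigma$, the claim follows.

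Let $\Theta$ be a $G$-invariant klt Calabi--Yau boundary on $X$. For small rational $\epsilon>0$, the divisors in $\mathcal S$ have log discrepancy less than one with respect to the klt boundary $(1-\epsilon)B+\epsilon\Theta$. Let $X'\to X$ extract exactly these divisors equivariantly. By Lemma~\ref{lem:FT}, the variety $X'$ is of Fano type. The generic fiber $V'$ of $f'\colon X'\to Z$ is isomorphic to $\widetilde V$ in codimension one.

Let $A$ be a nonzero effective $G$-invariant divisor on $W$. Let $M$ be the closure in $X'$ of the transform of $\phi^*A$ on $V'$. Then $M$ is $G$-invariant, and $H^0(V',kM|_{V'})=H^0(W,kA)$ for all $k\geq 0$. By Lemma~\ref{lem:FT}, the ample model
\[
C:=\operatorname{Proj}_Z\bigoplus_{k\geq 0}f'_*\mathcal O_{X'}(kM)
\]
exists, and it is obtained from $X'$ by an MMP followed by a contraction. Thus $C$ is of Fano type. The group $G$ acts on $C$, and the generic fiber of $C\to Z$ is $W$.
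\end{proof}

\section{Double covers and conic fibrations}\label{sec:covers}

This section contains the geometric core of the argument. First, we show that on a Fano type variety with an action of defect zero, the components of invariant Calabi--Yau boundaries with coefficient at least $\gamma$ behave like toric divisors.

\begin{proposition}\label{prop:defect-zero}
Let $E$ be a finite abelian group acting faithfully on a Fano type variety $X$ of dimension at most $n$. Assume that $\delta(X,E)=0$.
\begin{enumerate}
\item As $B$ ranges over the $E$-invariant klt Calabi--Yau boundaries on $X$, only finitely many prime divisors occur in $B^{\geq\gamma}$.
\item Let $B$ be such a boundary. Let $\widetilde X\to X$ be a finite morphism of degree two from an irreducible normal variety, with branch divisor contained in $B^{\geq\gamma}$. Then $\widetilde X$ is rationally connected.
\end{enumerate}
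\end{proposition}

\begin{proof}
We use induction on $\dim X$. There is nothing to prove if $X$ is a point. Otherwise, we may replace $X$ with the model given by Lemma~\ref{lem:model} for $G=E$. Indeed, this model does not depend on $B$, only finitely many divisors are contracted, and every new divisor has coefficient at least $\frac12\geq\gamma$. Thus, we have a Mori fiber space $f\colon X\to Z$ as in Notation~\ref{not:mfs}.

\medskip
\noindent\textit{Step 1:} We find an open torus orbit $U\subseteq V$ that is disjoint from $B^{\geq\gamma}$ for every $B$.

\medskip
Let $D$ be either $0$ or $B^{\geq\gamma}|_V$. In both cases $-K_V-\gamma D$ is $\qq$-effective. By Lemma~\ref{lem:defect} and Proposition~\ref{prop:defect}(1), we have $\dim T(D)=e$ and $\delta(Z,E_Z)=0$. The torus $T(D)$ centralizes $E_f$, and by construction $T(0)$ is central in the centralizer of $E_f$ in $\Aut(V)$. So these two tori commute, and they generate a torus acting faithfully on $V$. The dimension of that torus is at most $e$, which forces $T(D)=T(0)$. Let $U$ be the open orbit of $T(0)$. As $D$ is invariant under $T(0)$, it does not meet $U$.

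\medskip
\noindent\textit{Step 2:} We prove (1).

\medskip
Let $F$ be a component of $B^{\geq\gamma}$. If $F$ dominates $Z$, then it restricts to a component of $V\setminus U$, and there are finitely many of these. Only finitely many prime divisors of $X$ have image of codimension at least two in $Z$. In the remaining case, $F$ dominates a prime divisor $P\subset Z$. By Lemma~\ref{lem:cbf}, $P$ is a component of $B_Z^{\geq\gamma}$. By induction there are finitely many possibilities for $P$, and hence for $F$.

\medskip
\noindent\textit{Step 3:} We prove (2).

\medskip
By purity of the branch locus, $\widetilde X\to X$ is \'etale over $U$. A connected \'etale cover of a torus over $\overline K$ is a torus. So every component of the geometric generic fiber of $\widetilde X\to Z$ is rational. Let $\widetilde X\to\widetilde Z\to Z$ be the Stein factorization. By~\cite[Corollary 1.3]{GHS03}, it suffices to show that $\widetilde Z$ is rationally connected. This is clear if $\widetilde Z=Z$.

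Otherwise, $\cc(\widetilde Z)=K(\sqrt a)$ and $\cc(\widetilde X)=\cc(X)(\sqrt a)$ for some $a\in K^*$. Let $P\subset Z$ be a prime divisor with $\ord_P(a)$ odd. Let $F$ and $\mu$ be as in Lemma~\ref{lem:cbf}. If $\mu\geq 2$, then $\operatorname{coeff}_PB_Z\geq\frac12$. If $\mu=1$, then $\ord_F(a)$ is odd. In this case $F$ lies in the branch divisor of $\widetilde X\to X$, so $\operatorname{coeff}_PB_Z\geq\operatorname{coeff}_FB\geq\gamma$. Hence, the branch divisor of $\widetilde Z\to Z$ is contained in $B_Z^{\geq\gamma}$, and $\widetilde Z$ is rationally connected by induction.
\end{proof}

Next, we consider conic fibrations with a fiberwise action of the Klein four-group.

\begin{proposition}\label{prop:klein}
Let $X$ be a Fano type variety of dimension at most $n$ with a faithful action of $G$. Let $f\colon X\to Z$ be a $G$-equivariant contraction whose generic fiber $V$ is a smooth conic over $K:=\cc(Z)$. Assume that:
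\begin{enumerate}
\item[(i)] a central subgroup $N\simeq(\zz/2)^2$ of $G$ acts trivially on $Z$, and
\item[(ii)] the image of $G$ in $\Aut(Z)$ contains an abelian group $E_Z$ with $\delta(Z,E_Z)=0$.
\end{enumerate}
Then there is an \'etale $K$-algebra $K'$ of degree two, with an action of $G$ extending the action on $K$, such that:
\begin{enumerate}
\item the group $N$ acts non-trivially on $K'$, and
\item either $K'\simeq K\times K$, or $K'$ is the function field of a rationally connected variety.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ be the boundary given by Lemma~\ref{lem:complement}. The variety $Z$ is of Fano type. We fix a $G$-invariant klt Calabi--Yau boundary $\Theta$ on $Z$. The proof has five steps.

\medskip
\noindent\textit{Step 1:} We diagonalize the conic and define $K'$.

\medskip
Over $\overline K$, the space $H^0(V,-K_V)$ is the adjoint representation of $\mathrm{PGL}_2$. As a representation of $N$, it is the sum of the three non-trivial characters. Let $x_1,x_2,x_3$ be a basis of eigenvectors over $K$. The equation of the anticanonical image of $V$ is non-degenerate and $N$-semi-invariant, so it has the form
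\[
a_1x_1^2+a_2x_2^2+a_3x_3^2=0,\qquad a_i\in K^*.
\]
The two geometric points of $\{x_i=0\}$ are exchanged by $N$, so they have the same coefficient $\beta_i$ in $B|_V$. Since $\deg B|_V=2$, we have $\beta_1+\beta_2+\beta_3\leq 1$. We number the coordinates so that
\begin{equation}\label{eq:beta}
\beta_2\leq\tfrac12\quad\text{and}\quad\beta_3\leq\tfrac12.
\end{equation}
Set $a:=a_3/a_2$, $w:=x_3/x_2$, and $u:=aw^2$.

The group $G$ acts semilinearly on $H^0(V,-K_V)$. As $N$ is central, every $g\in G$ preserves each line $Kx_i$, so $g^*w/w\in K^*$. Moreover, $g$ sends the equation of $V$ to a multiple of itself, so it multiplies the three terms $a_ix_i^2$ by a common factor. Hence, the function $u$ is $G$-invariant. We define
\[
K':=K[y]/(ay^2-1),\qquad g^*y:=\frac{g^*w}{w}\,y.
\]
This gives an action of $G$ on $K'$, because $aw^2$ is invariant. Some element of $N$ sends $w$ to $-w$, so (1) holds. The algebra $K'$ is ramified at a prime divisor $P\subset Z$ exactly when $\ord_P(a)$ is odd.

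\medskip
\noindent\textit{Step 2:} We descend $B$ to $Y:=Z\times\pp^1$.

\medskip
The function $u$ has degree four on $V$, so $K(V)^N=K(u)$. Thus, $(f,u)\colon X\dashrightarrow Y$ is birationally the quotient by $N$. It is $G$-equivariant, where $G$ acts trivially on the factor $\pp^1$. Over the generic point of $Z$, it is branched with index two along the disjoint sections
\[
S_1:=\{u=-1\},\qquad S_2:=\{u=\infty\},\qquad S_3:=\{u=0\},
\]
and $S_i$ is the image of $\{x_i=0\}$.

Let $\omega$ be a rational $I$-canonical form on $X$ with divisor $-IB$. It is $G$-semi-invariant, so $\omega^2$ is $N$-invariant. Hence $\omega^2$ is the pull-back of a rational $2I$-canonical form $\omega_Y$ on $Y$. Set $B_Y:=-\operatorname{div}(\omega_Y)/2I$. This divisor is $G$-invariant, and $K_Y+B_Y\sim_\qq 0$. We extend log discrepancies to multiples of divisorial valuations by homogeneity. If $F$ is a divisor over $X$ and $v$ is the restriction of $\ord_F$ to $\cc(Y)$, then the Hurwitz formula gives
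\begin{equation}\label{eq:hurwitz}
a_F(X,B)=a_v(Y,B_Y).
\end{equation}
In particular, $(Y,B_Y)$ is sub-lc, and the coefficient of $S_i$ in $B_Y$ is $(1+\beta_i)/2$. We can write
\[
B_Y=B_Z\times\pp^1+H,\qquad H=\tfrac12(S_1+S_2+S_3)+R.
\]
Here, $B_Z$ is a $G$-invariant $\qq$-divisor on $Z$, and every component of $R$ dominates $Z$. The divisor $R$ is effective by~\eqref{eq:hurwitz}. Its coefficients lie in $\frac1{2I}\zz$, and its degree on the fibers of $Y\to Z$ is $\frac12$.

\medskip
\noindent\textit{Step 3:} We show that $B_Z$ is effective.

\medskip
Let $P\subset Z$ be a prime divisor with coefficient $b_P$ in $B_Z$. Set $Y_P:=P\times\pp^1$. We work over the generic point of $P$, where $Y$ is smooth. The sections $S_i$ are disjoint and $R$ has degree $\frac12$, so $H|_{Y_P}$ has coefficients at most one. By inversion of adjunction, $(Y,H+Y_P)$ is lc over the generic point of $P$.

Choose a prime divisor $F\subset X$ dominating $P$. Let $v$ be as in~\eqref{eq:hurwitz}, and let $\mu:=v(Y_P)\geq 1$ be the multiplicity of $F$ in $f^*P$. Since $B$ is effective, we have
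\begin{equation}\label{eq:key}
1\geq a_F(X,B)=a_v(Y,H+Y_P)+(1-b_P)\mu.
\end{equation}
The first summand on the right is non-negative. Hence $b_P\geq 1-\frac1\mu\geq 0$.

\medskip
\noindent\textit{Step 4:} We show that every component of $R$ has the form $Z\times\{\lambda\}$.

\medskip
For general $\lambda\in\pp^1$, the restriction of $B_Y$ to $Z\times\{\lambda\}\simeq Z$ is
\[
B_\lambda:=B_Z+R|_{Z\times\{\lambda\}}.
\]
It is $G$-invariant, it is effective by Step 3, and $K_Z+B_\lambda\sim_\qq 0$. The pair $(Z,B_\lambda)$ is lc, being a general fiber of the sub-lc sub-pair $(Y,B_Y)$ over $\pp^1$. Thus, $\frac12(B_\lambda+\Theta)$ is an $E_Z$-invariant klt Calabi--Yau boundary on $Z$.

Suppose that a component $R_0$ of $R$ dominates $\pp^1$. Every component of $R_0|_{Z\times\{\lambda\}}$ has coefficient at least $\frac1{4I}\geq\gamma$ in $\frac12(B_\lambda+\Theta)$. Since $R_0$ dominates $Z$, these divisors sweep out a dense subset of $Z$ as $\lambda$ varies. So there are infinitely many of them, contrary to Proposition~\ref{prop:defect-zero}(1).

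Hence no component of $R$ dominates $\pp^1$. It follows that $B_\lambda=B_Z$ for general $\lambda$, and that $\frac12(B_Z+\Theta)$ is an $E_Z$-invariant klt Calabi--Yau boundary.

\medskip
\noindent\textit{Step 5:} We show that $b_P\geq\frac14$ if $\ord_P(a)$ is odd, and we conclude.

\medskip
We keep the notation of Step 3. If $\mu\geq 2$, then $b_P\geq\frac12$. Assume that $\mu=1$. Then the integer
\[
v(u)=\ord_P(a)+2\ord_F(w)
\]
is odd, and hence nonzero. So $v(S_j)\geq 1$ for some $j\in\{2,3\}$. By Step 4, the components of $H$ are pairwise disjoint. Thus, near the center of $v$ we have $H=\frac{1+\beta_j}2S_j$. The pair $(Y,S_j+Y_P)$ is log smooth over the generic point of $P$. Using~\eqref{eq:beta}, we get
\[
a_v(Y,H+Y_P)=a_v(Y,S_j+Y_P)+\frac{1-\beta_j}2\,v(S_j)\geq\frac14.
\]
By~\eqref{eq:key}, we obtain $b_P\geq\frac14$.

Therefore, every prime divisor of $Z$ at which $K'$ ramifies has coefficient at least $\frac18\geq\gamma$ in $\frac12(B_Z+\Theta)$. If $K'$ is a field, then the normalization of $Z$ in $K'$ is rationally connected by Proposition~\ref{prop:defect-zero}(2). Otherwise, $K'\simeq K\times K$.
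\end{proof}

\section{Proof of the theorems}\label{sec:proofs}

We now deduce the statements of the introduction.

\subsection{Central involutions on Fano type varieties}
We prove Theorem~\ref{thm:intro-splitting} in a form that is suited to induction.

\begin{theorem}\label{thm:splitting}
Let $G$ act faithfully on a Fano type variety $X$ of dimension $d\leq n$. Let $E$ be a normal abelian subgroup of $G$. Assume that $\delta(X,E)\leq 1$, that $r_2(E)=d+1$, and that $E[2]$ is central in $G$. Then there is a homomorphism $G\to\zz/2$ that is non-trivial on $E[2]$.
\end{theorem}

\begin{proof}
We use induction on $d$. The hypotheses cannot hold for $d=0$. By Lemma~\ref{lem:model}, we may assume that there is a $G$-Mori fiber space $f\colon X\to Z$ as in Notation~\ref{not:mfs}. Let $B$ be given by Lemma~\ref{lem:complement}, and let $D$ be the support of $B|_V$. The nonzero coefficients of $B$ are at least $\frac1I\geq\gamma$, so $T:=T(D)$ is defined. By Lemma~\ref{lem:defect}, we have
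\begin{equation}\label{eq:defect}
(e-t)+\delta(Z,E_Z)\leq 1,
\end{equation}
and both summands are non-negative.

\medskip
\noindent\textit{Case 1:} We assume that $t\geq 1$.

\medskip
Let $C$ be the Fano type variety given by Proposition~\ref{prop:quotient}. It has dimension $d-t<d$. Let $G_C$ and $E_C$ be the images of $G$ and $E$ in $\Aut(C)$. By Lemma~\ref{lem:torus}(3), the kernel of $E\to E_C$ is $E_f\cap T(K)$, which has rank at most $t$. Hence
\[
\rank(q^{d-t}E_C)\geq\rank(q^dE_C)\geq\rank(q^dE)-t\geq d-t-1,
\]
that is, $\delta(C,E_C)\leq 1$. By Proposition~\ref{prop:defect}(2), we have $r_2(E_C)\leq d-t+1$. On the other hand, the image of $E[2]$ in $E_C[2]$ has dimension at least $d+1-t$. So $E[2]\to E_C[2]$ is surjective, and $r_2(E_C)=\dim C+1$. In particular, $E_C[2]$ is central in $G_C$. By induction, there is a homomorphism $G_C\to\zz/2$ that is non-trivial on $E_C[2]$. Its pull-back to $G$ is non-trivial on $E[2]$.

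\medskip
\noindent\textit{Case 2:} We assume that $t=0$.

\medskip
By~\eqref{eq:defect}, we have $e=1$ and $\delta(Z,E_Z)=0$. So $V$ is a smooth conic. Proposition~\ref{prop:defect}(2) gives $r_2(E_Z)\leq d-1$, and hence $r_2(E_f)\geq 2$. As $E_f$ is an abelian group acting faithfully on a conic, we get $N:=E_f\simeq(\zz/2)^2$. The group $N$ is contained in $E[2]$, so it is central in $G$. Let $K'$ be the algebra given by Proposition~\ref{prop:klein}.

Suppose that $K'$ is a field. Then the normalization $Z'$ of $Z$ in $K'$ is a rationally connected variety of dimension $d-1$ on which $G$ acts. Let $E'$ be the image of $E$ in $\Aut(Z')$. Since $E'$ surjects onto $E_Z$, we have $\delta(Z',E')=0$. So $r_2(E')\leq d-1$ by Proposition~\ref{prop:defect}(2). However, the kernel of $E\to E'$ is a proper subgroup of $N$, which gives $r_2(E')\geq d$. This is a contradiction.

Therefore, $K'\simeq K\times K$. The action of $G$ on the two factors gives a homomorphism $G\to\zz/2$. The group $N$ acts $K$-linearly and non-trivially on $K'$, so it exchanges the factors.
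\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-splitting}]
Set $m(n):=q^n+1$. For even $m\geq m(n)$, we have $\rank(q^nE)\geq n-1$ and $r_2(E)=n+1$. By Theorem~\ref{thm:splitting}, there is a homomorphism $\chi\colon G\to\zz/2$ and an element $z\in E[2]$ with $\chi(z)\neq 0$. Since $z$ is a central involution, we have $G=\langle z\rangle\times\ker\chi$.
\end{proof}

\subsection{Finite groups that act on no Fano variety}
We realize $\Gamma_m$ on a conic bundle with a fiberwise Klein four-group. Conic bundles of this kind appear in the classification of~\cite[Section 5]{DI09}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\zeta$ be a primitive $m$-th root of unity, and let $i:=\sqrt{-1}$. Consider the surface
\[
S:=\left\{(s^{m/2}-s^{-m/2})\,x^2+(s^{m/2}+s^{-m/2})\,y^2=1\right\}\subset\cc^*\times\cc^2,
\]
and the maps
\[
g(s,x,y):=(s^{-1},ix,y),\qquad h(s,x,y):=(\zeta s^{-1},x,iy).
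\]
Both maps preserve $S$, because $\zeta^{m/2}=-1$. The maps $g^2$ and $h^2$ change the sign of $x$ and of $y$, respectively, and they commute with $g$ and $h$. The map $gh$ sends $(s,x,y)$ to $(\zeta^{-1}s,ix,iy)$, so it has order $m$. Thus, $\Gamma_m$ acts on $S$. The presentation shows that $|\Gamma_m|\leq 8m$. The image of $\Gamma_m$ induces a dihedral group of order $2m$ on the $s$-line, and it contains four elements acting trivially on this line. Hence $|\Gamma_m|=8m$, and the action is faithful.

The surface $S$ is a conic bundle over the $s$-line, so it is rational by Tsen's theorem. The group $G:=G_{n,m}$ acts faithfully on $S\times(\pp^1)^{n-2}$, and the projection to $(\pp^1)^{n-1}$ is equivariant. We take a smooth projective equivariant model and run a $G$-equivariant MMP over $(\pp^1)^{n-1}$. It ends with a terminal $G$-Mori fiber space of relative dimension one. This proves (1).

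For (2), consider the subgroup
\[
E:=\langle gh\rangle\times\langle g^2\rangle\times\langle h^2\rangle\times(\zz/m)^{n-2}\simeq(\zz/m)^{n-1}\times(\zz/2)^2.
\]
It has index two in $G$, so it is normal. The map $(gh)^{m/2}$ sends $s$ to $-s$ and rescales $x$ and $y$, so it commutes with $g$ and $h$. Hence $E[2]$ is central in $G$. Since $4$ divides $m$, the group $E[2]$ is generated by squares of elements of $G$. So every homomorphism $G\to\zz/2$ is trivial on $E[2]$, and no involution of $E$ generates a direct factor of $G$. By Theorem~\ref{thm:intro-splitting}, for $m\geq m(n)$ the group $G$ acts faithfully on no Fano type $n$-fold. Smaller dimensions are excluded by taking the product with a projective space.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:loginov}]
Apply Theorem~\ref{thm:main} with $m$ a large power of $2$.
\end{proof}

\subsection{Complexity of finite abelian groups}

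\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Set $Q(n):=q^n$. The rank of $q^nE$ is the number of invariant factors of $E$ that do not divide $q^n$. Hence, under the hypothesis of the theorem, any faithful action of $E$ on a rationally connected $n$-fold has defect at most $3$. The first statement now follows from Proposition~\ref{prop:defect}(3) and Theorem~\ref{thm:loginov}.

Let $n=4$. By Theorem~\ref{thm:loginov}, an exception is a group $E$ with $c(E)>4$ that acts faithfully on a rationally connected fourfold. By the first statement, its exponent divides $Q(4)$. By~\cite[Corollary 11]{KZ24}, an abelian $p$-group acting faithfully on a rationally connected $n$-fold has rank at most $2n$. So $\rank E\leq 8$, which leaves finitely many groups.
\end{proof}

\section{Examples and questions}

We end with two examples and two questions. The first example is a group of small order that acts on no terminal Fano surface, but does act on a klt one.

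\begin{example}\label{ex:small}
Let $G:=S_3\times\mathrm{SL}_2(\mathbb F_5)$, a group of order $720$. Let $p(s_0,s_1)$ be the invariant of degree $30$ of the binary icosahedral group. The surface
\[
\{xy=p(s_0,s_1)\}\subset\pp(1,1,15,15)
\]
is a klt del Pezzo surface. The group $G$ acts faithfully on it, with $S_3$ acting on $(x,y)$ through its two-dimensional irreducible representation.

We check that $G$ acts faithfully on no smooth del Pezzo surface. In degree at most $5$, the automorphism groups have order at most $648$~\cite[Section 6]{DI09}. In degrees $6$ and $7$, they are solvable. In degrees $8$ and $9$, they embed into $\Aut(\pp^1\times\pp^1)$ or $\mathrm{PGL}_3(\cc)$. The perfect group $\mathrm{SL}_2(\mathbb F_5)$ does not embed into $\Aut(\pp^1\times\pp^1)$, since every homomorphism to $\mathrm{PGL}_2(\cc)$ kills its center. An embedding of $\mathrm{SL}_2(\mathbb F_5)$ into $\mathrm{PGL}_3(\cc)$ lifts to a linear representation in which the center is not scalar. This representation has irreducible summands of dimensions two and one. So the centralizer of the image is $\cc^*$, which does not contain $S_3$. By the equivariant MMP, $G$ acts faithfully on a $G$-conic bundle.
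\end{example}

The second example shows that, in Proposition~\ref{prop:klein}, only one of the three double covers can be controlled.

\begin{example}
Let $k\geq 3$, and let $p(s_0,s_1):=s_0^{2k}-s_1^{2k}$. The surface
\[
\{p(s_0,s_1)+x_2^2+x_3^2=0\}\subset\pp(1,1,k,k)
\]
is a klt del Pezzo surface. Its minimal resolution is a Fano type conic bundle over $\pp^1$ with $2k$ singular fibers. The sign changes of $x_2$ and $x_3$ generate a Klein four-group acting on the fibers. It commutes with the group $\zz/2k$ that rescales $s_1$. The double cover defined by $a_3/a_2$ is split. The two covers defined by $a_1/a_2$ and $a_1/a_3$ are curves of genus $k-1$. By contrast, for the surface $S$ in the proof of Theorem~\ref{thm:main}, all three double covers are connected and have positive genus.
\end{example}

The formulas for $g$ and $h$ define a faithful action of $\Gamma_m$ on $(\pp^1)^3$. Hence, for large $m$, the least dimension of a Fano type variety with a faithful action of $G_{n,m}$ is exactly $n+1$.

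\begin{question}
Given $k\geq 1$, is there an integer $n$ and a finite subgroup of $\Cr_n(\cc)$ that acts faithfully on no Fano type variety of dimension $n+k$?
\end{question}

The powers of $\Gamma_m$ are natural candidates. Their actions have large defect, so the methods of this article do not apply to them. Our proof also depends on the boundedness of complements, and hence on the Fano type condition.

\begin{question}
For large $m$, can $G_{n,m}$ act faithfully on a rationally connected $n$-fold that admits a Calabi--Yau boundary?
\end{question}

\end{document}
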